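\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\stm}[2]{\par\smallskip\noindent\textbf{#1.} {\itshape #2}\par\smallskip}
\newcommand{\done}{\hfill$\square$\par\smallskip}

\begin{document}

\title{\Large On the onset of crystallinity in dense packings in $d=2$ and $d=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

In an exchange on the random close packing (RCP) density, Blumenfeld \cite{Comment} objected that the value $\phi=0.88644$ proposed by Zaccone \cite{Zaccone} for $d=2$ implies substantial crystallinity. Zaccone replied \cite{Reply} that the objection rests on approximations, and that one should instead look for the packing fraction beyond which order must appear. He pointed to numerical evidence in $d=3$ \cite{Jin}, and noted that no counterpart was available in $d=2$. Blumenfeld's own limit for disorder, $0.852525$ \cite{Blumenfeld}, assumes uniformly distributed cell angles and uncorrelated cell orders, so it is not a bound for all packings.

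Here we determine how much order is forced by density alone, with no assumption on the protocol or the contact network. For the fraction of hexagonal Voronoi cells in $d=2$ we find the exact minimum at every density. For the standard translational order metric $\tau$ we find, up to constant factors, how the minimum diverges at close packing in both $d=2$ and $d=3$.

Particles have unit diameter. A packing is a stationary random set $X$ of centres at mutual distances $\ge1$, with number density $\rho$ and packing fraction $\phi$. This includes every periodic packing, after a random shift. Brackets denote averages per centre. We freely double count: under any translation-invariant rule, the mean amount that a centre sends equals the mean amount that it receives. Let $n$ be the number of sides of a Voronoi cell.

\stm{Theorem 1}{Every disc packing whose holes have bounded size satisfies
\begin{equation}\label{main1}
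\frac{\pi}{\phi}\ge 2\sqrt3+(2-\sqrt3)\,\av{|n-6|}.
\end{equation}
For each $\phi\le\pi/\sqrt{12}$, the least possible fraction of hexagonal Voronoi cells is exactly
\begin{equation}\label{p6}
p_6^{\min}(\phi)=\max\Big\{0,\ \frac{2+\sqrt3-\pi/\phi}{2-\sqrt3}\Big\}.
\end{equation}}

Hexagonal cells therefore become unavoidable precisely above $\phi=\pi/(2+\sqrt3)=0.84178\ldots$. At $\phi=0.88644$ they make up more than $70\%$ of all cells, and at $0.852525$ more than $17\%$. By comparison, the classical lower bound $\max\{\sqrt3/2,\frac n4\tan\frac\pi n\}$ on the area of a cell \cite{FT} does not exclude an equal mixture of pentagons and heptagons until $\phi\approx0.885$.

Counting sides only probes the first shell. To probe all distances, let $g(r)$ be the radial distribution function, put $h=g-1$, and define
\[
\tau=\int_{\mathbb R^d}h(|x|)^2\,dx,\qquad T=\int_0^\infty|h(r)|\,dr .
\]
The first metric is that of Torquato, Zhang and Stillinger \cite{TZS}. The second is that of Truskett, Torquato and Debenedetti \cite{Truskett}, without cutoff or normalization. Delta peaks in $g$ make $\tau$ infinite and contribute their weight to $T$. Write $\delta=1-\phi/\phi_{\rm cp}$, where $\phi_{\rm cp}=\pi/\sqrt{12}$ or $\pi/\sqrt{18}$. Let $\tau_{\min}$ and $T_{\min}$ be the infima over all packings with a given $\delta$. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide absolute constants.

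\stm{Theorem 2}{For all sufficiently small $\delta>0$,
\begin{equation}\label{main2}
\tau_{\min}\asymp\Theta_d(\delta):=
\begin{cases}\delta^{-1}\ln^2(1/\delta),& d=2,\\ \delta^{-3/2},& d=3.\end{cases}
\end{equation}
Moreover $T_{\min}\asymp\delta^{-1/2}$ in $d=3$, and
\[
\delta^{-1/2}\lesssim T_{\min}\lesssim\delta^{-1/2}\ln^{3/2}(1/\delta)\quad\text{in } d=2 .
\]
The upper bounds are achieved by isotropic packings with $h(r)=0$ beyond a distance $O(1/\delta)$.}

The idea of charting packings in the plane of density and order is due to Ref.~\cite{TTD}. Translational metrics have since been evaluated for optimized trial correlation functions \cite{Hopkins}, for simulated jammed states \cite{Jiao}, and for equilibrium and other model systems \cite{Mukherjee}. Equations \eqref{p6} and \eqref{main2} describe the lower boundary of that chart over all packings. We know of no earlier determination of either.

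We begin with Theorem 1. Each cell $P$ of the Delaunay tessellation is a convex $k$-gon inscribed in an empty circle, and $n$ cells meet at a centre whose Voronoi cell has $n$ sides. Let side $i$ of $P$ have length $\ell_i\ge1$ and cut off an arc $2\theta_i$. Then $\sum\theta_i=\pi$, the interior angles are $\alpha_i=\pi-\theta_i-\theta_{i+1}$, and the area is $\frac14\sum\ell_i^2\cot\theta_i$. Set
\begin{gather*}
\kappa=1-\tfrac{\sqrt3}{2}=0.1339\ldots,\qquad c=\tfrac{3\kappa}{\pi}=0.1279\ldots,\\
M=2-4c,\qquad F(P)=\tfrac14\sum_i\min(\ell_i^2,M)\cot\theta_i .
\end{gather*}
The two cells on an edge satisfy the familiar Delaunay inequality $\cot\theta+\cot\theta'\ge0$. Grouping terms by edges thus shows that the total of $F$ per centre is at most the area per centre, $1/\rho$.

\stm{Lemma 1}{Every cell satisfies
\begin{equation}\label{cell}
F(P)\ge(k-2)\frac{\sqrt3}{4}+\frac c2\sum_i\Big|\alpha_i-\frac\pi3\Big| .
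\end{equation}}

\emph{Proof.} If $\theta_i\ge\pi/2$, then $\ell_i^2\ge2$, so the weight of that side is exactly $M$. We repeatedly use the convexity of $\cot$ on $(0,\pi/2]$.

Let $P$ be a triangle with angles $\alpha\le\beta\le\gamma$. Half the sum in \eqref{cell} equals $\gamma-\pi/3$ if $\beta\le\pi/3$, and equals $t=\pi/3-\alpha$ otherwise.

(i) Suppose $\beta\le\pi/3$. The longest side has $\ell^2\ge2-2\cos\gamma$, so
\[
F\ge\tfrac12\tan\tfrac\gamma2+\tfrac14\min(2-2\cos\gamma,M)\cot\gamma .
\]
If $2-2\cos\gamma\le M$, the right side is $\frac12\sin\gamma$. On $[\pi/3,\pi/2]$ this lies above its chord $\sqrt3/4+c(\gamma-\pi/3)$. Otherwise put $s=\gamma-\pi/2$. The right side is then
\[
\tfrac12\sec s+c\tan s\ge\tfrac12+cs=\tfrac{\sqrt3}4+c(\gamma-\tfrac\pi3).
\]
Indeed, the difference vanishes at $s=0$, and its derivative $\tan s\sec s\,(\frac12+c\sin s)$ has the sign of $s$.

(ii) Suppose $\beta>\pi/3$ and $\gamma\le\pi/2$. By the sine rule and the convexity of $\csc^2$, the two longer sides have $\ell^2\ge\frac34\csc^2\alpha\ge1+2t/\sqrt3$. With $u=\tan(\alpha/2)$ we have $\cot\beta+\cot\gamma\ge2u$, so
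\begin{gather*}
F\ge G+\tfrac u2\min\big(2t/\sqrt3,\ 1-4c\big),\\
G=\tfrac14(\cot\alpha+2u)=\tfrac18(u^{-1}+3u)\ge\tfrac{\sqrt3}4 .
\end{gather*}
If $u\ge1/3$, then $t<\pi/6$. The term added to $G$ is then at least $ct$, because $1/(3\sqrt3)>c$ and $(1-4c)/6>\kappa/2$. For $u<1/3$, note that $G$ is convex in $t$ and equals $\sqrt3/4$ at $t=0$, so $(G-\sqrt3/4)/t$ increases with $t$. This ratio already exceeds $c$ at $u=1/3$, where $G=1/2$ and $t<\pi/6$.

(iii) Suppose $\beta>\pi/3$ and $\gamma=\pi/2+s$ with $s>0$. Then
\[
\cot\alpha+\cot\beta\ge\cot(\tfrac\pi6-s)+\cot\tfrac\pi3\ge\tfrac4{\sqrt3}+4\tan s .
\]
Hence $F\ge1/\sqrt3>\sqrt3/4+\kappa\ge\sqrt3/4+ct$.

For $k\ge4$, the right side of \eqref{cell} equals
\[
1+(k-4)\big(1-\tfrac{\sqrt3}4\big)+cD,\qquad D=\sum_i(\tfrac\pi3-\alpha_i)_+ .
\]

(iv) Suppose all $\theta_i\le\pi/2$. In this range
\[
\cot\theta\ge1+\tfrac\pi2-2\theta+8c\,(\theta-\tfrac\pi3)_+ .
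\]
For $\theta\le\pi/3$ the right side is the tangent at $\pi/4$. On $[\pi/3,\pi/2]$, use $\cot\theta\ge\pi/2-\theta$ and check the two endpoints. Summing, and using $D\le2\sum(\theta_i-\pi/3)_+$, we get $F\ge1+(k-4)(\frac14+\frac\pi8)+cD$. This suffices, since $\frac14+\frac\pi8>1-\frac{\sqrt3}4$.

(v) Suppose $\theta_1=\pi-\sigma$ with $\sigma<\pi/2$, and put $j=k-1\ge3$. Then $4F\ge j\cot(\sigma/j)-M\cot\sigma$. This expression decreases with $\sigma$, because $\sin\sigma\ge2\sin(\sigma/j)$. So $4F\ge j\cot(\pi/2j)\ge j^2/\sqrt3$, as $x\cot x$ is decreasing. Only the two corners on side $1$ can contribute to $D$, so $cD\le2\kappa$. For $j=3$ we have $9/(4\sqrt3)>1+2\kappa$, and each increase of $j$ raises $j^2/(4\sqrt3)$ by more than $1$.\done

Counting angles shows that the total of $k-2$ per centre is $2$. Summing \eqref{cell} therefore gives
\[
\frac1\rho\ge\frac{\sqrt3}2+\frac c2\Big\langle\sum_{\alpha\ \text{at the centre}}\Big|\alpha-\frac\pi3\Big|\Big\rangle .
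\]
The $n$ angles at a centre add up to $2\pi$, so the inner sum is at least $\frac\pi3|n-6|$. With $\phi=\pi\rho/4$, this proves \eqref{main1} and the lower bound in \eqref{p6}.

For equality, take any $f\in[0,1]$ and stack rows of touching discs. Let a fraction $f/2$ of the strips between rows consist of unit squares, with no two such strips adjacent, and let the others consist of equilateral triangles. Discs bordering a square strip have pentagonal Voronoi cells and make up a fraction $f$. All others have hexagonal cells, and $1/\rho=\sqrt3/2+\kappa f/2$. Dilating the packing with $f=1$ covers all lower densities. This proves Theorem 1.\done

The bound cannot be improved by excluding degenerate Voronoi vertices. After an arbitrarily small dilation, one can shift alternate discs towards each square strip so that its squares split along a zigzag of diagonals. The bordering cells then have $5$ and $7$ sides. Square--triangle tilings are an established model of two-dimensional melting \cite{Glaser}, and two of their duals solve a related isoperimetric problem for pentagons \cite{Chung}. Theorem 1 shows that such tilings carry the most Voronoi defects that a given density allows.

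We turn to the lower bounds in Theorem 2. The mechanism is arithmetic. Call a unit triangular lattice ($d=2$) or a Barlow stacking of such lattices ($d=3$) a \emph{close packing}. All its squared distances lie in $\frac13\mathbb Z$, and we show that this property survives, approximately, out to distances of order $\delta^{-1/2}$. Fitting local lattices and chaining them together is a technique from crystallization proofs \cite{Theil}.

Define the misfit $e(z)$ of a centre $z$ as the least $e$ for which there is a close packing $\Gamma_z$ with the following property: every point of either $X$ or $\Gamma_z$ at distance less than $20$ from $z$ lies within $e$ of the other set. We cap $e(z)$ at $1$. Call $z$ \emph{regular} if $e(z)<\varepsilon_0$, a small absolute constant, and call two centres \emph{neighbours} if their distance is below $1.1$.

We need two published facts about the close-packed volume per particle, $V_0$. In $d=2$, every Voronoi cell has area at least $V_0$, with equality only for the circumscribed regular hexagon \cite{FT}. In $d=3$, Hales \cite[Sec.~1]{Hales} constructs for every saturated packing a correction $a(z)$ with $\sum_{|z|\le r}a(z)\le{\rm const}\cdot r^2$. The Voronoi volume plus $a(z)$ is a continuous function on a compact space of ``decomposition stars'', which record the positions of the centres near $z$. Its minimum is $V_0$, and is attained only if $z$ has twelve touching neighbours in the fcc or hcp arrangement. We call these two arrangements, and the regular hexagon in $d=2$, \emph{ideal shells}. A packing in which all shells are ideal is a close packing \cite[Sec.~1.3]{DSP}. The next lemma is a consequence of these results.

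\stm{Lemma 2}{$\av{e}\lesssim\delta$.}

\emph{Proof.} Fix $\eta>0$. Say that $z$ fails if there is no ideal shell about $z$ whose points all lie within $\eta$ of $X$. By compactness, the Voronoi volume of a failing centre, corrected if $d=3$, exceeds $V_0$ by some $c_\eta>0$. In $d=3$ we first saturate $X$; each added centre costs at least $V_0$ and changes the status of boundedly many others. Summing over large balls shows that the fraction of failing centres is at most $C_\eta\delta$.

By compactness again, $X$ is as near as we wish to a close packing within distance $50$ of $z$ if no centre within $L_0$ of $z$ fails, for suitable $\eta$ and $L_0$. Hence the fraction of irregular centres is $O(\delta)$.

A close packing is tiled by regular triangles, or by regular tetrahedra and octahedra. Around regular centres these become slightly distorted cells with vertices in $X$ and disjoint interiors. Share the volume of each cell equally among its vertices. Each cell is infinitesimally rigid, so its volume is a smooth function of its edge lengths. At the regular shape all partial derivatives are equal by symmetry, and positive by scaling. All edges have length at least $1$, so a regular centre receives at least $V_0+c_0s(z)$, where $c_0>0$ and $s(z)=\sum_y(|y-z|-1)$ is summed over its neighbours. Put $s=1$ at irregular centres. Since $1/\rho=V_0+O(\delta)$, we obtain $\av{s}\lesssim\delta$.

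Finally, suppose all centres within a suitable fixed distance $L_0$ of $z$ are regular. For small $\varepsilon_0$, the cells within distance $30$ of $z$ then belong to one slightly distorted close packing. Each differs from a regular cell by $O(\text{sum of its edge excesses})$. Placing these boundedly many cells face to face gives $e(z)\lesssim\sum_{|w-z|\le L_0}s(w)$. The same inequality is trivial if some $w$ is irregular. Averaging it proves the lemma.\done

Consider a path $z_0,\dots,z_N$ of regular neighbours, with steps $a_j=z_{j+1}-z_j$ and total misfit $E=\sum e(z_j)$. The patches of $\Gamma_{z_j}$ and $\Gamma_{z_{j+1}}$ near $z_j$ are congruent, since corresponding squared distances are close and lie in $\frac13\mathbb Z$. Gluing successive patches \emph{develops} the path into an ideal one with unit steps $b_j$. The gluing gives rotations $Q_j$, with $Q_0=I$, such that
\[
|b_j-Q_ja_j|+\|Q_{j+1}-Q_j\|\lesssim e(z_j)+e(z_{j+1}).
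\]
Let $A=\sum a_j$ and $B=\sum b_j$ be the two chords.

\stm{Lemma 3}{We have $|A-B|\lesssim NE$. If either path stays within distance $2$ of its chord, then
\begin{equation}\label{chord}
\big||A|^2-|B|^2\big|\lesssim NE+N^2E^2 .
\end{equation}}

\emph{Proof.} The first claim follows from $\|Q_j-I\|\lesssim E$. For the second, suppose that the real path is near its chord, of direction $u$. The other case is the same with $Q_j^{-1}$. Write $a_j=s_ju+p_{j+1}-p_j$, with $s_j$ and $p_j$ bounded and $p_0=p_N=0$. Summation by parts gives
\[
B-A=\sum_js_j(Q_j-I)u+O(E).
\]
Since $u\cdot(Q_j-I)u=-\frac12|Q_ju-u|^2$, we get $u\cdot(B-A)=O(E+NE^2)$. Now use $|B|^2-|A|^2=2|A|\,u\cdot(B-A)+|B-A|^2$.\done

In $d=2$, $B$ is a lattice vector. In $d=3$ there is an obstacle: a path may cross twin planes of different orientations, and then $3|B|^2$ need not be an integer. We show that this forces a defect near a two-dimensional set.

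Let $R$ be large, and let $x,y$ be centres with $0<|x-y|\le R$. Let $E(x,y)$ be the total misfit of the centres within distance $50$ of the segment $xy$. In $d=3$, let $W$ be the union of the sphere $\Omega$ of radius $100R$ about $x$ and two perpendicular equatorial discs containing the segment. Let $E^*(x,y)$ be the total misfit within distance $50$ of $W$. In $d=2$ put $E^*=0$.

\stm{Lemma 4}{There is an absolute $\varepsilon>0$ such that $E(x,y)\le\varepsilon/R$ and $E^*(x,y)\le\varepsilon$ together imply ${\rm dist}(3|x-y|^2,\mathbb Z)<1/4$.}

\emph{Proof.} All the centres counted are regular. A close packing has covering radius at most $1/\sqrt2$. Moving continuously from $x$, we see that every point within distance $40$ of the segment, or of $W$, lies within $0.8$ of a centre. So $x$ is joined to $y$ by a path of $N\lesssim R$ neighbours that stays within distance $2$ of the segment and uses each centre boundedly often. By \eqref{chord}, $|x-y|^2=|B|^2+O(\varepsilon)$. It remains to prove $3|B|^2\in\mathbb Z$ in $d=3$.

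Each regular centre is of fcc or hcp type. An hcp centre has a mirror plane containing six of its neighbours, which are also of hcp type. Let $\Sigma$ be the union of the triangles formed by an hcp centre and two adjacent neighbours in this plane. Near $W$, the set $\Sigma$ is locally a small perturbation of the twin planes of one Barlow stacking. It thus consists of disjoint, nearly flat sheets without boundary. Along any curve in $\Sigma$ that stays within distance $10$ of $W$, the normal remains within $O(\varepsilon)$ of its initial value. Indeed, any two points of the curve are linked by a chain of distinct neighbours in the sheet, whose misfits add up to at most $E^*$.

Take an hcp centre on the path, with normal $\nu$. One of the two discs makes an angle of at least $45^\circ$ with its mirror plane. The sheet meets this disc transversally within distance $4$. The curve of intersection has nearly constant direction, so it reaches $\Omega$ within a length $300R$. Continue along $\Sigma\cap\Omega$. While the total length is at most $2000R$, the moving point $\xi$ satisfies
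\[
|\nu\cdot(\xi-x)|\le R+2+O(\varepsilon R)<2R .
\]
In this band the sheet is nearly perpendicular to $\Omega$. The curve can therefore be continued, nearly along a circle of latitude about $\nu$, and it goes twice around the band.

Suppose that two hcp centres on the path had mirror planes at an angle of $60^\circ$ or more. Their bands would cross in a small quadrilateral, and their curves would join different pairs of its opposite sides. The curves would then meet, so the two normals would agree up to sign within $O(\varepsilon)$, a contradiction. All these angles are therefore below $60^\circ$, and below $61^\circ$ after developing.

Now view the developed shells along the path as sets of twelve unit vectors. An hcp shell contains one regular hexagon centred at the origin. An fcc shell contains four, at mutual angles $\arccos\frac13>70^\circ$. Consecutive shells belong to one Barlow stacking, so they share a hexagon, and they coincide if both are fcc. Thus the hexagons of two successive hcp shells either coincide or lie in a common fcc shell. In the latter case they again coincide, by the bound of $61^\circ$. It follows that one hexagon $H$ lies in all the shells; this is also true if no hcp shell occurs.

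The component of each $b_j$ normal to $H$ then lies in $\sqrt{2/3}\,\mathbb Z$. Its component in the plane of $H$ lies in the triangular lattice of spacing $1/\sqrt3$ formed by the three stacking positions. The same holds for $B$, so $3|B|^2\in\mathbb Z$.\done

We next count the exceptional pairs. Fix a centre $z$, a number $a\ge1$, and a centre $x$ at distance $s\in[1,200R]$ from $z$. If $|y-x|\le R$ and the line $xy$ passes within $a$ of $z$, then $y$ lies within $aR/s$ of the line $xz$. There are $O(R^d(a/s)^{d-1})$ such centres $y$. Summing over $x$, and including $x=z$, gives $O(R^{d+1}a^{d-1})$ pairs. Double counting and Lemma 2 yield
\[
\Big\langle\sum_{y}E(x,y)\Big\rangle\lesssim\delta R^{d+1}.
\]
In $d=3$, turn the discs about $xy$ through a uniformly random angle. A centre at distance $a$ from that line is near a disc with probability $O(1/(1+a))$. Summing over dyadic $a\lesssim R$, we find that $z$ is near the discs for $O(R^5)$ pairs on average. It is near $\Omega$ for $O(R^2\cdot R^3)$ pairs. Hence $\av{\sum_yE^*(x,y)}\lesssim\delta R^5$.

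By Markov's inequality, only $O(\delta R^{d+2})$ pairs per centre violate the hypotheses of Lemma 4. Consequently $g$ is depleted on the set
\[
I_R=\{r\in[R/2,R]:\ {\rm dist}(3r^2,\mathbb Z)\ge\tfrac14\},
\]
in the sense that
\begin{equation}\label{gaps}
\int_{I_R}g(r)\,dr\lesssim\delta R^3 .
\end{equation}
For large $R$ the length of $I_R$ is at least $R/5$. Taking $R$ to be a small multiple of $\delta^{-1/2}$ gives $\int_{I_R}|h|\,dr\ge R/10$. Therefore $T\gtrsim\delta^{-1/2}$ and, by the Cauchy--Schwarz inequality, $\tau\gtrsim\delta^{-d/2}$. These contributions come from distances of order $\delta^{-1/2}$, far from the contact peak.

The logarithms in $d=2$ come from the uneven populations of lattice shells. Let $\Lambda$ be the unit triangular or fcc lattice, and let $Z_m$ count its vectors of squared length $m\in\mathbb N$. The mean-square theorems for quadratic forms \cite{Muller,CKO} give, for large $Y$,
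\begin{equation}\label{ms}
\sum_{m\le Y}Z_m^2\asymp\begin{cases}Y\ln Y,&d=2,\\ Y^2,&d=3.\end{cases}
\end{equation}
The same holds for the reciprocal lattice $\Lambda^*$, rescaled to have integer squared lengths. By partial summation,
\begin{equation}\label{sum}
\sum_{m\le Y}\frac{Z_m^2}{\delta\,m^{d/2}}\asymp\Theta_d(\delta)\qquad\text{for } Y\asymp1/\delta .
\end{equation}
In $d=2$ this sum is dominated by rare shells, so we need an estimate for each shell separately.

Let $w\in\Lambda$ have $|w|^2=m\le\varepsilon_1/\delta$, where $\varepsilon_1$ is a small constant. Fix a lattice path from $0$ to $w$, with $N\lesssim\sqrt m$ steps, that stays within distance $2$ of its chord. A \emph{flag} is a regular centre with one of its six bonds marked as the reference direction. From each flag, walk in $X$ as this lattice path prescribes, carrying the reference direction along. Stop if an irregular centre is reached.

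Each step between flags is reversible, so at any given step only boundedly many walks arrive at the same centre. The total misfit $E$ of a walk, including its last centre, thus has mean $O(\delta\sqrt m)$. There are $6-O(\delta)$ flags per centre. By Markov's inequality, on average at least three of them have $E\le C\delta\sqrt m$, for an absolute $C$. This is less than $\varepsilon_0$, so these walks are completed. By Lemma 3 they satisfy
\[
|A-B|<\tfrac12,\qquad \big||A|^2-m\big|\le C'\delta m<\tfrac12 .
\]

Let $w$ run over $Z_m/6$ representatives modulo rotation by $60^\circ$. At a given centre, different choices of flag and $w$ give different lattice vectors $B$, hence different endpoints. So the annulus $|r^2-m|\le C'\delta m$ contains on average at least $Z_m/2$ centres. Its area is $O(\delta m)$, so the integral of $g^2$ over it is $\gtrsim Z_m^2/(\delta m)$. The annuli are disjoint and have total area $O(1/\delta)$. Since $h^2\ge g^2/2-1$, Eq.~\eqref{sum} gives $\tau\gtrsim\Theta_2(\delta)$. All the lower bounds are now proved.

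For the upper bounds we build a polycrystal whose grains have slightly different lattice constants. Put $\lambda=\delta/6$. Let $b=1-\lambda\zeta$, where $\zeta$ has a fixed smooth density supported in $(0,1)$, and let $Q$ be a uniformly random rotation. Shift $b^{-1}Q^{-1}\Lambda$ uniformly at random, and keep each point independently with probability $[(1-\lambda)/b]^d$. The density is then $(1-\lambda)^d/V_0$ for every $b$. Independent deletion does not change a pair correlation function, so that of this random crystal is
\[
g_0(x)=V_0\,\mathbb E\sum_{v\in\Lambda\setminus0}\delta_{\rm Dirac}(bQx-v).
\]
We claim that $h_0=g_0-1$ satisfies $\|h_0\|_2^2\lesssim\Theta_d(\delta)$. As in the study of lattice points in thin annuli \cite{HR}, we combine smoothing with Poisson summation.

The $m$th lattice shell contributes to $g_0$ a bump of height $O(Z_m/(\lambda m^{d/2}))$ on the set $\sqrt m\le|x|\le\sqrt m/(1-\lambda)$, whose volume is $O(\lambda m^{d/2})$. For $|x|\le\lambda^{-1/2}$ these sets have bounded overlap. By \eqref{sum}, this region contributes $O(\Theta_d)$.

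Away from the origin, Poisson summation gives $h_0=\sum_{k\in\Lambda^*\setminus0}\widehat{\sigma}_k$, where $\sigma_k$ is the probability density of $bQ^{-1}k$. This density is supported on a shell of width $\lambda|k|$, and
\[
|\sigma_k|+(\lambda|k|)^2|\nabla^2\sigma_k|\lesssim\frac1{\lambda|k|^d}.
\]
The distinct shells with $|k|\le\lambda^{-1/2}$ again have bounded overlap. By Plancherel's theorem and \eqref{sum}, their part of $h_0$ has squared norm $O(\Theta_d)$.

For $K=2^j\lambda^{-1/2}$, $j\ge0$, let $s_K=\sum_{K<|k|\le2K}\sigma_k$. Here $O(\lambda K^2)$ distinct shells overlap at any point. Plancherel's theorem, the Cauchy--Schwarz inequality and \eqref{ms} for $\Lambda^*$ give
\begin{align*}
\int_{|x|\ge\lambda^{-1/2}}|\widehat s_K|^2\,dx&\lesssim\lambda^2\|\nabla^2s_K\|_2^2\\
&\lesssim\frac{\lambda^2\cdot\lambda K^2}{(\lambda K)^4\,\lambda K^d}\sum_{m\lesssim K^2}Z_m^2 .
\end{align*}
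This is $O(\lambda^{-2}K^{-2}\ln K)$ in $d=2$ and $O(\lambda^{-2}K^{-1})$ in $d=3$. In both cases it is $O(2^{-j}\Theta_d)$. Summing the norms over $j$ proves the claim.

We assemble the grains by Matheron's dead leaves construction \cite{Matheron}. Balls of radius $L=1/\lambda$ arrive as a Poisson process in space and positive time. The grain of a ball is the part of it at distance at least $1$ from all earlier balls. Fill each grain with an independent copy of the random crystal. Different grains are at least $1$ apart, so the result is an isotropic packing.

A point lies in a grain exactly when the first ball centred within $L+1$ of it is centred within $L$ of it. This has probability $p=(1+\lambda)^{-d}$. Hence $\phi/\phi_{\rm cp}=p(1-\lambda)^d\ge1-\delta$, and a further independent deletion makes the deficit exactly $\delta$.

For two points at distance $r$, let $p_2(r)$ be the probability that both lie in grains, and $q(r)$ the probability that they lie in the same grain. Then
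\[
p^2h=q\,h_0+(p_2-p^2).
\]
Both terms vanish for $r>2L+2$. Also $|p_2-p^2|\le1-p\lesssim\delta$, since both $p_2$ and $p^2$ lie in $[2p-1,p]$. Therefore $\tau\lesssim\Theta_d+\delta^2L^d\lesssim\Theta_d$.

A ball of radius $r\ge1$ contains $O(r^d)$ centres, so distances up to $\delta^{-1/2}$ contribute $O(\delta^{-1/2})$ to $T$. By the Cauchy--Schwarz inequality, the rest is
\[
\lesssim\tau^{1/2}\Big(\int_{\delta^{-1/2}}^{2L+2}r^{1-d}\,dr\Big)^{1/2}.
\]
This is $O(\delta^{-1/2})$ in $d=3$ and $O(\delta^{-1/2}\ln^{3/2}(1/\delta))$ in $d=2$. Theorem 2 is proved.\done

The answer to the question of Ref.~\cite{Reply} thus depends on the range at which order is measured. Long-range order is not forced below $\phi_{\rm cp}$, since the packings just constructed have correlations of finite range. Order at intermediate range is forced: by \eqref{gaps}, every dense packing shows crystalline gaps in $g(r)$ out to distances of order $\delta^{-1/2}$. Sixfold Voronoi coordination in $d=2$ is forced exactly above $\pi/(2+\sqrt3)$, and its minimal fraction then grows continuously. By this measure no protocol can give an amorphous packing at $\phi=0.88644$, which supports Blumenfeld's qualitative conclusion without his statistical assumptions.

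Our lower bounds apply in particular to jammed packings, but we do not claim that the packings attaining them are jammed. The constants in Theorem 2 are not explicit, so it neither confirms nor excludes a transition at $\phi\approx0.658$ in $d=3$. The logarithmic gap for $T_{\min}$ in $d=2$ also remains open.

\end{document}
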